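\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\h}{\tilde{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bL}{\overline{L}}
\newcommand{\bLo}{\mathring{\overline{L}}}
\newcommand{\bH}{\overline{H}}
\newcommand{\bP}{\overline{P}}
\newcommand{\hP}{\widehat{P}}

\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\fp}{f.p.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Renormalized volume by doubling]{Renormalized volume of minimally bounded regions by doubling and scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the Gauss-Bonnet formula of Gursky, McKeown and Tyrrell for the renormalized volume of a region cut out of an asymptotically hyperbolic Einstein four-manifold by a minimal hypersurface. Doubling the region across conformal infinity removes its corner, and a scaling argument replaces the computation of boundary terms. The same argument gives their first variation formula, with one sign corrected.
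\end{abstract}
\maketitle

\section{Introduction}

Let $(X^4,g_+)$ be an asymptotically hyperbolic Einstein (AHE) manifold, and let $r$ be a geodesic defining function for its boundary $M$. The renormalized volume $V_+$ is the constant term of $\vol_{g_+}(\{r>\eps\})$ as $\eps\to0$ (\cite{hs98,g00}). Anderson \cite{and01} proved that
\begin{equation*}
4\pi^2\chi(X)=3V_++\frac18\int_X|W_{g_+}|^2dv_{g_+},
\end{equation*}
where $W$ is the Weyl tensor and $|W|^2=W^{ijkl}W_{ijkl}$. Other proofs, and versions in higher dimensions, appear in \cite{cqy,alb09}.

Gursky, McKeown and Tyrrell \cite{gmt} found the corresponding formula for the part of $X$ on one side of a minimal hypersurface $Y$ of the kind studied by Graham and Witten \cite{gw99}. The hypersurface contributes the integral of
\begin{equation*}
\mathcal{C}_Y=\langle\mathring{L},\ric(g_+)\rangle-\langle\mathring{L},\ric(\h)\rangle+\frac13H|\mathring{L}|^2-\frac13\tr\mathring{L}^3 .
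\end{equation*}
Here $\h=g_+|_{TY}$, and $H$ and $\mathring{L}$ are the trace and tracefree part of the second fundamental form $L$. The purpose of this paper is to give a simpler proof of their main theorem. The standing conventions are theirs, and are recalled in section \ref{notsec}.

\begin{theorem}[\cite{gmt}]\label{gbthm}
Let $(X^4,g_+)$ be asymptotically hyperbolic with $\ric(g_+)=-3g_+$. Let $Y$ be a complete minimal hypersurface which meets $M$ in a closed surface $\Sigma$ and separates $X$ into regions $X^+$ and $X^-$. For each geodesic defining function $r$ there are constants $c_0,c_2,V_+^+$ such that
\begin{equation}\label{volexp}
\vol_{g_+}(X^+\cap\{r>\eps\})=c_0\eps^{-3}+c_2\eps^{-1}+V_+^++o(1),
\end{equation}
and
\begin{equation}\label{gbrv}
\pi^2(4\chi(X^+)-\chi(\Sigma))=3V_+^++\frac18\int_{X^+}|W_{g_+}|^2dv_{g_+}+\int_Y\mathcal{C}_Ydv_{\h}.
\end{equation}
Both integrals converge absolutely.
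\end{theorem}

No other term of (\ref{gbrv}) involves $r$, so we have

\begin{corollary}[\cite{gmt}]
All geodesic defining functions give the same value of $V_+^+$.
\end{corollary}

The proof in \cite{gmt} works on $X^+\cap\{r\geq\eps\}$, which has two boundary faces and a corner. It uses McKeown's conformal version \cite{m20} of the Allendoerfer-Weil formula \cite{aw43}, which builds on \cite{cq97}. That version involves the $Q$-curvature, two boundary curvatures and two corner curvatures, and its transformation laws involve conformally covariant operators on the faces and on the corner. The resulting terms are expanded in $\eps$ one at a time.

We use only Chern's formula for a manifold with boundary. The double of $X^+$ across conformal infinity has no corner, and $2\pi^2$ times its Euler characteristic is the left side of (\ref{gbrv}). We give the double a metric by rounding off the singular conformal factor at scale $\eps$. The contribution of the rounded layer need not be computed: by scaling and reflection symmetry, its expansion in $\eps$ has no constant term. This proves (\ref{volexp}) and (\ref{gbrv}) together.

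The argument can be differentiated with respect to $Y$, and it then gives the second theorem of \cite{gmt}.

\begin{theorem}\label{varthm}
In the setting of Theorem \ref{gbthm}, let $\mathcal{F}:(-\delta,\delta)_t\times Y\to X$ be a $C^3$ variation of $Y$ through minimal hypersurfaces, with $\mathcal{F}(t,\Sigma)\subset M$. Let $\mu$ be the $g_+$-unit normal to $Y$ pointing into $X^+$. Let $\bar{h}=r^2g_+|_{TM}$, and let $\bar{\nu}$ be the $\bar{h}$-unit normal to $\Sigma$ pointing into $M\cap X^+$. With a dot denoting $\partial_t|_{t=0}$, put $f=\langle\dot{\mathcal{F}},\mu\rangle_{g_+}$ and $\tilde{f}=\langle\dot{\mathcal{F}}|_\Sigma,\bar{\nu}\rangle_{\bar{h}}$, where as in \cite{gmt} we take $\tilde f\in C^\infty(\Sigma)$. Then
\begin{equation*}
\dot{V}_+^+=-\fp\int_Yf\,dv_{\h}
=\frac12\oint_\Sigma\tilde{f}\,g^{(3)}(\bar{\nu},\bar{\nu})\,dv_{\bar{k}}-\frac13\fp\int_Yf|\mathring{L}|^2dv_{\h}.
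\end{equation*}
Here $\bar{k}=\bar{h}|_{T\Sigma}$, the tensor $g^{(3)}$ is defined by (\ref{hbarexp}), and $\fp\int_Y$ is the constant term of $\int_{Y\cap\{r>\eps\}}$.
\end{theorem}

The arXiv version of \cite{gmt} has $+\frac13$ in the last term. This is a slip of sign, which we discuss in the appendix. The proof here needs neither the variation of the Ricci tensor nor a Simons identity.

The ingredients have precedents. Alexakis and Mazzeo \cite{am10} doubled a minimal surface across infinity in order to compare renormalized area with Willmore energy. The use of parity to exclude constant terms goes back to \cite{g00,gw99}. Albin \cite{alb09} applied it to Chern's boundary integral, and reflection in $r$ is used for a similar purpose in \cite{cgktw}. When there is no hypersurface, Chang, Fang and Graham \cite{cfg} express $V_+$ as a curvature integral over any totally geodesic compactification, and our rounded metrics are compactifications of that kind. Variations of renormalized area through minimal submanifolds are studied in \cite{am10,mk}. Our contribution is to combine the double with a rounding at scale $\eps$.

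Section \ref{notsec} fixes notation and states the standard facts that we use. Theorem \ref{gbthm} is proved in section \ref{gbsec}, and Theorem \ref{varthm} in section \ref{varsec}.

\section{Setting and Notation}\label{notsec}

The manifold $X$ is compact with boundary $M$. A defining function $r$ is geodesic if $|dr|_{\bar g}=1$ near $M$, where $\bar{g}=r^2g_+$. As in \cite{gmt}, the metric $\bar{g}$ is smooth up to $M$ (see \cite{cdls05}). On a collar $[0,r_0)\times M$ we have $\bar{g}=dr^2+\bar{h}_r$, and the Einstein equation gives (\cite{fg12,g00})
\begin{equation}\label{hbarexp}
\bar{h}_r=\bar{h}+r^2g^{(2)}+r^3g^{(3)}+O(r^4),\qquad\tr_{\bar{h}}g^{(3)}=0.
\end{equation}
Consequently
\begin{equation}\label{theta}
dv_{\bar{h}_r}=\Theta\,dv_{\bar{h}},\qquad\Theta=1+v^{(2)}r^2+O(r^4).
\end{equation}

The hypersurface $Y$ is embedded, and meets $M$ transversely along $\Sigma=\partial Y$. We write $M^+=M\cap X^+$, $X_\eps^+=X^+\cap\{r>\eps\}$ and $Y_\eps=Y\cap\{r>\eps\}$. Let $(x^1,x^2,w)$ be Fermi coordinates about $\Sigma$ in $(M,\bar{h})$, with $w\geq0$ on $M^+$. Near $\Sigma$ we have $X^+=\{w\geq u(r,x)\}$. In \cite{gmt}, the function $u$ has the Graham-Witten expansion
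\begin{equation}\label{uexp}
u=u^{(2)}(x)r^2+O(r^4\log r),
\end{equation}
which may be differentiated term by term. For Theorem \ref{gbthm} we need only the weaker condition that $Y$ is $C^3$ up to the boundary.

The second fundamental form of a boundary is $L=-\langle\nabla\mu,\cdot\rangle$, with $\mu$ the inward unit normal. The Schouten tensor of a four-dimensional metric is $P=\frac12(\ric-\frac16Rg)$. Bars and hats refer to $\bar{g}$ and to a conformal metric $\hat{g}=\rho^{-2}\bar{g}$. The density $|W|^2dv$ is conformally invariant, as is the tracefree tensor $W_\mu=W(\mu,\cdot,\mu,\cdot)$ on $Y$, while
\begin{equation}\label{conf}
\hP=\bP+\rho^{-1}\overline{\nabla}^2\rho-\tfrac12\rho^{-2}|d\rho|_{\bar{g}}^2\,\bar{g},\qquad
\rho\widehat{L}=\bL+\rho^{-1}\bar{\mu}(\rho)\,\bar{g}|_{TY}.
\end{equation}
For $\rho=r$ we have $\hP=-\frac12g_+$ and $\widehat H=0$. So in the collar, the Einstein and minimality conditions read
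\begin{equation}\label{eqs}
\overline{\nabla}^2r=-r\bP,\qquad\bar{\mu}(r)=-\tfrac13r\bH .
\end{equation}
The first of these and (\ref{theta}) give
\begin{equation}\label{trP}
\bP(\partial_r,\cdot)=0,\qquad\tr\bP=-r^{-1}\partial_r\log\Theta=-2v^{(2)}+O(r^2).
\end{equation}

For symmetric two-tensors put $\sigma(S,T)=\tr S\,\tr T-\langle S,T\rangle$. On a hypersurface, both tensors are first restricted to its tangent space. The Chern-Gauss-Bonnet formula (\cite{c45}; see also \cite{chen09}) for a compact Riemannian four-manifold $Z$ with boundary is
\begin{equation}\label{cgb}
\begin{gathered}
4\pi^2\chi(Z)=\int_Z\Big(\frac18|W|^2+\sigma(P,P)\Big)dv+\int_{\partial Z}\mathcal{B}\,dv,\\
\mathcal{B}=\kappa_1K_{23}+\kappa_2K_{13}+\kappa_3K_{12}+2\kappa_1\kappa_2\kappa_3 .
\end{gathered}
\end{equation}
The $\kappa_i$ are the principal curvatures, and $K_{ij}$ is the sectional curvature of $Z$ on the plane of the $i$th and $j$th principal directions. Only two derivatives of the metric and of the boundary occur, so by approximation (\ref{cgb}) holds when both are $C^2$. Since $K_{23}=P_{22}+P_{33}+W_{2323}$ and $W_{2323}=(W_\mu)_{11}$, we can also write
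\begin{equation}\label{Beq}
\mathcal{B}=\sigma(P,L)+\langle W_\mu,L\rangle+2\det L .
\end{equation}

On $Y\subset(X,g_+)$, Chern's integrand is $\mathcal{C}_Y$. Indeed, the Gauss equation gives $K_{23}=\frac12R_{\h}-\ric(\h)_{11}-\kappa_2\kappa_3$, and $H=0$ gives $\det L=\frac13\tr L^3$. Hence $\mathcal{B}=-\langle L,\ric(\h)\rangle-\frac13\tr L^3=\mathcal{C}_Y$. Moreover $\sigma(P,L)=-H=0$ and $rL=\bLo$, so (\ref{Beq}) shows that
\begin{equation}\label{Ceq}
\mathcal{C}_Ydv_{\h}=\big(\langle\overline{W}_{\bar{\mu}},\bLo\rangle+2\det\bLo\big)dv_m,\qquad m=\bar{g}|_{TY}.
\end{equation}
Thus both densities in (\ref{gbrv}) extend continuously to $r=0$, and their integrals converge absolutely.

\section{The Gauss-Bonnet Formula}\label{gbsec}

We first check that $Y$ can be reflected across $M$. This is immediate from (\ref{uexp}), but we prove it assuming only $C^3$ regularity, so that it applies to the varied hypersurfaces in Theorem \ref{varthm}. In the lemma, $(x,w)$ may be any smooth local coordinates on $M$ in which $X^+=\{w\geq u(r,x)\}$.

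\begin{lemma}\label{reflect}
At $r=0$ we have $u_r=u_{rrr}=0$. Hence $u(|r|,x)$ is $C^3$.
\end{lemma}

\begin{proof}
Put $N=|d(w-u)|_{\bar{g}}$ and $q=u_r/N$. Extend the normal off $Y$ as $\bar{\mu}=-q\partial_r+\xi$, where $\xi=N^{-1}\grad_{\bar{h}_r}(w-u)$. By (\ref{eqs}), along $Y$ we have
\begin{equation*}
3q=r\bH,\qquad\bH=-\dive_{\bar g}\bar{\mu}=q_r+q\,\partial_r\log\Theta-\dive_{\bar{h}_r}\xi .
\end{equation*}
Thus $u_r=0$ at $r=0$. Since $\partial_r\bar{h}_r$ also vanishes there, so do the $r$-derivatives of $N$, of $\xi$, and of the last two terms of $\bH$. Along $Y$, therefore,
\begin{equation*}
\bH=\bH|_\Sigma+\frac{u_{rrr}}{N}r+o(r),\qquad q=\frac{u_{rr}}{N}r+\frac{u_{rrr}}{2N}r^2+o(r^2),
\end{equation*}
with coefficients evaluated on $\Sigma$. The $r^2$ terms of $3q=r\bH$ give $\frac32u_{rrr}=u_{rrr}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gbthm}]
\emph{Doubling.} Glue two copies of $X$ along $M$, continuing $r$ to the second copy as an odd coordinate. Let $Z$ be the union of the two copies of $X^+$. The doubled metric $\bar{g}=dr^2+\bar{h}_{|r|}$ is $C^2$ by (\ref{hbarexp}), and $\partial Z$ is $C^3$ by Lemma \ref{reflect}. As $M^+$ is a compact three-manifold with boundary $\Sigma$,
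\begin{equation*}
\chi(Z)=2\chi(X^+)-\chi(M^+)=2\chi(X^+)-\tfrac12\chi(\Sigma).
\end{equation*}

Fix a smooth, positive, even function $\varphi$ on $\mathbb{R}$ with $\varphi(s)=|s|$ for $|s|\geq1$. For small $\eps>0$, set
\begin{equation*}
\rho=\eps\varphi(r/\eps),\qquad\hat{g}=\rho^{-2}\bar{g}.
\end{equation*}
This is a reflection-invariant $C^2$ metric on $Z$. On $X_\eps^+$ it equals $g_+$, for which $\sigma(P,P)=3$ and $\mathcal{B}=\mathcal{C}_Y$. Applying (\ref{cgb}) to $(Z,\hat{g})$ and dividing by two, we get
\begin{equation}\label{exact}
\begin{split}
\pi^2(4\chi(X^+)-\chi(\Sigma))={}&3\vol_{g_+}(X_\eps^+)+E(\eps)\\
&+\frac18\int_{X^+}|W_{g_+}|^2dv_{g_+}+\int_Y\mathcal{C}_Ydv_{\h},
\end{split}
\end{equation}
where, by (\ref{Beq}) and (\ref{Ceq}),
\begin{equation*}
E(\eps)=\int_{X^+\setminus X_\eps^+}\sigma(\hP,\hP)\,dv_{\bar{g}}
+\int_{Y\setminus Y_\eps}\big(\sigma(\hP,\ell)+2\det\ell-2\det\bLo\big)dv_m .
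\end{equation*}
Here $\ell=\rho\widehat{L}$, and all contractions are now taken with $\bar{g}$. The Weyl terms on $Y$ have canceled because $\ell-\bLo$ is pure trace. In view of (\ref{exact}), both (\ref{volexp}) and (\ref{gbrv}) follow once we show that
\begin{equation}\label{noconst}
E(\eps)=e_0\eps^{-3}+e_2\eps^{-1}+o(1)
\end{equation}
for some constants $e_0,e_2$.

\emph{Scaling.} Put $\varphi_1=s\varphi'/\varphi$, $\varphi_2=\varphi''/\varphi$ and $\varphi_3=-\frac12(\varphi'/\varphi)^2$, all evaluated at $s=r/\eps$. Substituting (\ref{eqs}) into (\ref{conf}) gives
\begin{equation*}
\hP=(1-\varphi_1)\bP+\eps^{-2}(\varphi_2\,dr^2+\varphi_3\,\bar{g}),\qquad\ell=\bL-\tfrac13\varphi_1\bH\,m .
\end{equation*}
So each integrand in $E(\eps)$ is a finite sum of terms $\eps^{-n}\psi(r/\eps)I$, where $n\in\{0,2,4\}$, the function $\psi$ is smooth, and $I$ is continuous up to $r=0$. Neither $\psi$ nor $I$ depends on $\eps$. Since $\bP(\partial_r,\cdot)=0$, the functions $I$ that occur with $n>0$ are the following, where $\nabla r$ is the gradient on $(Y,m)$:
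\begin{equation*}
\begin{array}{c|c|c}
 &\text{on }X^+&\text{on }Y\\ \hline
n=4&1&\text{none}\\
n=2&\tr\bP&\bH,\quad\bH|\nabla r|^2,\quad\bL(\nabla r,\nabla r)
\end{array}
\end{equation*}
Integrate first over the level sets of $r$. Each term contributes
\begin{equation}\label{scale}
\eps^{-n}\int_0^\eps\psi(r/\eps)A(r)\,dr=\eps^{1-n}\int_0^1\psi(s)A(\eps s)\,ds,
\end{equation}
where $A(r)$ is the integral of $I$ over the level set in $X^+$, or of $I/|\nabla r|$ over the level set in $Y$. If $n=0$, this is $O(\eps)$.

If $n=2$ or $4$, the same integrals on the double extend $A$ to an \emph{even function of class $C^{n-1}$}. To see this, recall that $\partial Z$ is $C^3$ and transverse to the level sets of $r$. For the terms on $X^+$, the even extensions of $\Theta$ and $\tr\bP$ are $C^3$ and $C^1$ respectively, by (\ref{theta}) and (\ref{trP}). For the terms on $Y$, a $C^3$ hypersurface in a $C^2$ metric has $C^1$ first and second fundamental forms.

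Hence $A(r)=A(0)+o(r)$ if $n=2$, and $A(r)=A(0)+\frac12A''(0)r^2+o(r^3)$ if $n=4$. Inserting these in (\ref{scale}) gives (\ref{noconst}).
\end{proof}

\section{Variation of Renormalized Volume}\label{varsec}

For small $t$, the hypersurface $Y^t=\mathcal{F}(t,Y)$ is embedded, $C^3$ and transverse to $M$, so section \ref{gbsec} applies to the region $X^+(t)$ that it bounds. Comparing (\ref{exact}) with (\ref{gbrv}) gives the exact identity
\begin{equation}\label{Vexact}
3V_+^+(t)=3\vol_{g_+}(X_\eps^+(t))+E(t,\eps)
\end{equation}
for all small $t$ and $\eps$. We will differentiate it with $\eps$ fixed.

In the Fermi coordinates of section \ref{notsec}, $Y^t$ is a graph $w=u(t,r,x)$ with $u\in C^3$. Differentiating this equation along $\mathcal{F}$ gives
\begin{equation}\label{udot}
\dot{u}=Nrf,\qquad N=|d(w-u)|_{\bar{g}} .
\end{equation}
At $r=0$ we have $\dot{u}=\tilde{f}$, and also $\dot{u}_r=0$ by Lemma \ref{reflect}. Since every $Y^t$ is minimal, $f$ solves the Jacobi equation
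\begin{equation}\label{jacobi}
\cJ f:=\Delta_{\h}f+(|L|^2-3)f=0 .
\end{equation}

Put $\gamma=g^{(3)}(\bar{\nu},\bar{\nu})$. We write $*$ for a smooth coefficient, depending only on $x$, whose value is not needed. We write $\cO(r^p)$ for a function of $(r,x)$ whose derivatives of each order $j\geq0$ are $O(r^{p-j})$.

\begin{lemma}\label{flemma}
We have
\begin{equation*}
f=\tilde{f}r^{-1}+{*}\,r+\tfrac12\gamma\tilde{f}r^2+\cO(r^{5/2}),\qquad\dot{u}=\tilde{f}+{*}\,r^2+\cO(r^{7/2}).
\end{equation*}
In particular, $\dot{u}(|r|,x)$ is $C^3$.
\end{lemma}

\begin{proof}
At $t=0$ we have $u={*}\,r^2+\cO(r^{7/2})$ by (\ref{uexp}). Also $\tr_{\bar{k}}g^{(3)}=-\gamma$. So (\ref{hbarexp}) gives, modulo $\cO(r^{7/2})$ and with $a,b$ indices on $\Sigma$,
\begin{equation}\label{mexp}
\begin{gathered}
m_{rr}\equiv1+{*}\,r^2,\qquad m_{ra}\equiv{*}\,r^3,\qquad m_{ab}\equiv\bar{k}_{ab}+{*}\,r^2+g^{(3)}_{ab}r^3,\\
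\sqrt{\det m/\det\bar{k}}\equiv1+{*}\,r^2-\tfrac12\gamma r^3,\qquad N\equiv1+{*}\,r^2-\tfrac12\gamma r^3 .
\end{gathered}
\end{equation}
The function $r^{-2}|L|^2=|\bLo|_m^2$ depends smoothly on $(r,x)$ and the two-jet of $u$, so it equals ${*}+{*}\,r+\cO(r^{3/2})$. Its linear term vanishes, because it is even and $C^1$ on $\partial Z$. Since $\h=r^{-2}m$, it follows that for $\phi\in C^\infty(\Sigma)$,
\begin{equation*}
\cJ(\phi r^p)=(p+1)(p-3)\phi r^p+{*}\,r^{p+2}-\tfrac32p\gamma\phi r^{p+3}+\cO(r^{p+7/2}).
\end{equation*}
Taking $p=-1,1,2$, we find $f_0=\tilde{f}r^{-1}+{*}\,r+\frac12\gamma\tilde{f}r^2$ with $\cJ f_0=\cO(r^{5/2})$.

As $\dot u=\tilde f+O(r^2)$, equation (\ref{udot}) gives $f-f_0=O(r)$. On a small collar $\{r\leq r_1\}$ we have $|L|^2<3$ and $\cJ(r^{5/2})\leq-r^{5/2}$. For large $C$, the functions $Cr^{5/2}\pm(f-f_0)$ are therefore supersolutions which are nonnegative at $r=r_1$ and tend to zero as $r\to0$. The maximum principle gives $|f-f_0|\leq Cr^{5/2}$. Interior elliptic estimates on coordinate balls of radius $r/2$, rescaled to unit size, then give $f-f_0=\cO(r^{5/2})$. Finally, the $r^3$ terms cancel in the product $\dot{u}=N\cdot rf$.
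\end{proof}

\begin{proof}[Proof of Theorem \ref{varthm}]
The function $E(t,\eps)$ is a sum of terms (\ref{scale}), in which only $A$ depends on $t$. Each $A$ involves at most two derivatives of $u$, so we may differentiate under the integral. Each $\dot{A}$ is bounded and even, and we claim that it is $C^{n-1}$ when $n=2$ or $4$.

For a term on $X^+$, we have $\dot{A}(r)=-\oint_\Sigma\dot{u}\,\big(I\sqrt{\det\bar{h}_r}\big)|_{w=u}\,dx$, and the claim follows from Lemma \ref{flemma}. For a term on $Y$ with $n=2$, the integrand of $\dot A$ is linear in the two-jet of $\dot{u}$. Its coefficients are smooth functions of the two-jet of $u$ and the one-jets of $\bar{g}$ and $\partial_w\bar{g}$. All of these jets are $C^1$ on the double, which proves the claim.

By (\ref{scale}), then, $\dot{E}(\eps)$ has an expansion of the form (\ref{noconst}). The derivative of $\vol_{g_+}(X_\eps^+(t))$ at $t=0$ is $-\int_{Y_\eps}f\,dv_{\h}$. Differentiating (\ref{Vexact}) and taking constant terms in $\eps$, we obtain
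\begin{equation*}
\dot{V}_+^+=-\fp\int_Yf\,dv_{\h}.
\end{equation*}

For the second equality, integrate (\ref{jacobi}) over $Y_\eps$:
\begin{equation*}
3\int_{Y_\eps}f\,dv_{\h}=\int_{Y_\eps}f|L|^2dv_{\h}-\eps^{-1}\oint_{r=\eps}(m^{rr}f_r+m^{ra}f_a)\sqrt{\det m}\,dx .
\end{equation*}
By (\ref{mexp}) and Lemma \ref{flemma}, the term being subtracted is
\begin{equation*}
\eps^{-1}\oint_\Sigma\big(1+{*}\,\eps^2-\tfrac12\gamma\eps^3\big)\big(-\tilde{f}\eps^{-2}+{*}+\gamma\tilde{f}\eps\big)dv_{\bar{k}}+o(1).
\end{equation*}
Its constant term is $\frac32\oint_\Sigma\gamma\tilde{f}\,dv_{\bar{k}}$. Since $L=\mathring{L}$, the theorem follows.
\end{proof}

\section{Appendix}

We comment on the sign in Theorem \ref{varthm}; nothing here is used above. Up to integrals over $\partial Y_\eps$, the computation in \cite[section 4]{gmt} finds that the variation of $\int\mathcal{C}_Y$ is $\int(|L|^2+\frac18|W|^2)f$, and that the variation of $\frac18\int|W|^2$ is $-\frac18\int|W|^2f$. By (\ref{gbrv}), $3\dot{V}_+^+$ is the negative of their sum. So that computation also leads to the coefficient $-\frac13$.

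The sign can be checked on an example. Take $g_+=r^{-2}(dr^2+|dx|^2+dw^2)$ with $x\in\mathbb{R}^2/\mathbb{Z}^2$, so that $g^{(3)}=0$. For $R>0$ let
\begin{equation*}
X^+=\{r\leq R,\ |w|\leq R\,y(r/R)\},\qquad y(s)=\int_s^1\frac{\tau^3\,d\tau}{\sqrt{1-\tau^6}} .
\end{equation*}
The ambient space is not conformally compact, but the proofs involve only a neighborhood of the compact set $X^+$. Put $\lambda=\int_0^1(1-s^6)^{-1/2}ds$. Integration by parts gives $\int_0^1s^6(1-s^6)^{-1/2}ds=\lambda/4$ and $V_+^+=-\frac23\lambda R^{-2}$.

At $R=1$ the principal curvatures of $Y$ are $-r^3,-r^3,2r^3$. On each half of $Y$ we have $dv_{\h}=r^{-3}(1-r^6)^{-1/2}dr\,dx$. Thus $\int_Y\mathcal{C}_Ydv_{\h}=2\lambda=-3V_+^+$, which agrees with (\ref{gbrv}) because $\chi(X^+)=\chi(\Sigma)=0$. For the variation $R=1+t$ we have $f=-r^3-r^{-1}y(r)\sqrt{1-r^6}$, and hence
\begin{equation*}
\dot{V}_+^+=\frac43\lambda,\qquad\int_Yf|L|^2dv_{\h}=-4\lambda,
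\end{equation*}
in agreement with Theorem \ref{varthm}.

\end{document}
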